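# Ricci flow on asymptotically Euclidean manifolds without a scalar curvature condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Li proved that an immortal Ricci flow on an asymptotically Euclidean manifold of nonnegative scalar curvature converges to Euclidean space, and deduced that its mass is nonnegative. We remove the curvature hypothesis from the convergence theorem in every dimension $n\ge3$. We also replace immortality by existence up to a controlled finite time, and allow further ends on which only $R_-\in L^{n/2}$ and bounded curvature are assumed. The mass, of either sign, is identified as the coefficient of the Gaussian asymptotics of the scalar curvature. The main step is a local theorem, which also applies to closed manifolds.

## 1. Introduction

Throughout, $n\ge 3$, manifolds are connected, and Ricci flows are complete with bounded curvature on compact time intervals. A complete metric $g_0$ of bounded curvature has a unique maximal such flow [Sh, CZ], defined on $[0,T_{\max})$. We write $R_\pm=\max(\pm R,0)$, $\square=\partial_t-\Delta_{g(t)}$, and $\delta$ for the Euclidean metric.

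An end, with a chart $x$ onto the exterior of a ball in $\mathbb R^n$, is *asymptotically Euclidean* (AE) if for every $\eta>0$ the inequality
$$|g-\delta|+|x||\partial g|+|x|^2|\partial^2g|\le\eta \tag{1}$$
holds for large $|x|$. It has *order* $\sigma>0$ if $\partial^j(g-\delta)=O(|x|^{-\sigma-j})$ for all $j\geq 0$. If $\sigma>\frac{n-2}2$ and $R\in L^1$, its mass is
$$m=\lim_{\lambda\to\infty}\int_{|x|=\lambda}(\partial_ig_{ij}-\partial_jg_{ii})\,dA^j .$$
This is independent of the chart [Bar].

### Previous results

Li [Li, Theorem 1.2 and §§4–5] considers AE manifolds of order $\sigma>\frac{n-2}{2}$ with $R\ge0$ and $R\in L^1$. He shows that if $T_{\max}=\infty$, then the flow converges to flat $\mathbb R^n$, with $|\mathrm{Rm}|\le Ct^{-1-\sigma'/2}$ for $\sigma'<\min(\sigma,n-2)$. He deduces that $m=\lim_{t\to\infty}\int R\,dV\ge0$, with equality only for $\mathbb R^n$.

The inequality $m\ge0$ is now known in all dimensions without Ricci flow. See Bi–Hao–He–Shi–Zhu [BHHSZ] and Brendle–Wang [BrW], and the earlier work of Schoen–Yau, Witten and Lohkamp discussed there. We do not use these results.

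To my knowledge, all convergence theorems in this setting that dispense with $R\ge0$ assume symmetry or smallness:

- Oliynyk–Woolgar [OW] assume rotational symmetry.
- Schnürer–Schulze–Simon [SSS] and Koch–Lamm [KL] assume global $C^0$-closeness to $\mathbb R^n$.
- E. Chen [Ch] and Chau–Martens [CM] assume smallness of $\|\mathrm{Rm}\|_{L^{n/2}}$.

In the other direction, Balehowsky–Woolgar [BaW] obtain finite-time singularities in dimension three from an essential minimal sphere and a lower scalar curvature bound.

### New results

Below, $r=|x|$ on the end, extended by a constant to the rest of $M$.

**Theorem A.** *There are constants $\eta_n,C_n>0$ with the following property. Let $(M^n,g_0)$ be complete, with bounded curvature and at least one AE end. Choose $\rho$ so that (1) holds with $\eta=\eta_n$ on $\{|x|\ge\rho\}$. Put $\Omega=M\setminus\{|x|>\rho\}$, and assume*
$$\Lambda:=\int_\Omega R_-^{n/2}\,dV_{g_0}<\infty. \tag{2}$$
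*Then either $T_{\max}\le e^{C_n(1+\Lambda)}\rho^2$, or else $T_{\max}=\infty$ and the following hold.*

**(a)** *There is a diffeomorphism $M\to\mathbb R^n$ equal to $x$ outside a compact set.*

**(b)** *We have $t\sup_M|\mathrm{Rm}|\to0$. There are diffeomorphisms $U_t:M\to\mathbb R^n$ such that $(U_t)_*g(t)\to\delta$ uniformly with all derivatives.*

**(c)** *If the end has order $\sigma\in(0,n)$, then $g(t)$ converges smoothly to a metric $g_\infty$ isometric to $\delta$, and*
$$|\nabla^j\mathrm{Rm}|\le C_j(1+t+r^2)^{-1-\frac{\sigma+j}2},\qquad |g(t)-g_\infty|\le C(1+t+r^2)^{-\sigma/2}.$$

**(d)** *If moreover $\sigma>\frac{n-2}2$ and $R_{g_0}\in L^1$, then as $t\to\infty$,*
$$\sup_M\Big|(4\pi t)^{n/2}R-m\,e^{-r^2/4t}\Big|\to0,\qquad \int_MR_\pm\,dV\to\max(\pm m,0).$$
*If also $R_{g_0}\ge0$, then $m\ge0$, with equality only if $g_0$ is Euclidean.*

Condition (2) is **automatic for every AE manifold in the sense of [Li]**, whatever the sign of its curvature. Indeed, such a manifold has finitely many ends, each with $R=O(r^{-2-\sigma})$. Thus every immortal flow on such a manifold converges to Euclidean space.

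Theorem A improves [Li] even when $R\ge0$. Then $\Lambda=0$, so the flow need only exist slightly beyond time $e^{C_n}\rho^2$, and the other ends need only have bounded curvature. The rate in (c) has no loss and is valid for all $\sigma<n$. By (d), it is sharp when $\sigma=n-2$ and $m\neq0$.

Theorem A follows from a local statement. By a *domain* we mean a closed connected subset $\Omega\subset M$ that is a smooth $n$-manifold with boundary. It need not be compact. A *collar* of $\Omega$ with radii $\rho<\rho'\le\infty$ is a set $A\subset M$ with a diffeomorphism $x:A\to\{\rho\le|x|<\rho'\}$ such that
$$A\cap\Omega=\partial\Omega=\{|x|=\rho\}.$$
It is an *$\eta$-collar* if (1) holds on $A$. For a flow, this always refers to $g(0)$. We set $r=|x|$ on $A$, $r=\rho$ on $\Omega$, and $r=\rho'$ elsewhere. For $\rho\le a<\rho'$, the set $\Omega_a=\{r\le a\}$ is again a domain.

**Theorem B.** *For every $\varepsilon>0$ there are $\eta,C>0$, depending only on $n$ and $\varepsilon$, with the following property. Let $g(t)$ be a Ricci flow on $M^n$. Let $\Omega$ be a domain satisfying (2), with an $\eta$-collar $A$ of radii $\rho,\rho'$. Put $L=e^{C(1+\Lambda)}$. Suppose that $\rho'\ge L\rho$ and that the flow exists on $[0,L\rho^2]$.*

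*Then there are a time $t_1\in(0,L\rho^2]$ and a diffeomorphism $F:\Omega\cup A\to\{|y|<\rho'\}$, equal to $x$ where $r\ge L\rho/4$, such that*
$$|F_*g(t_1)-\delta|\le\varepsilon,\qquad t_1|\mathrm{Rm}_{g(t_1)}|\le\varepsilon\qquad\text{on }\{r\le\rho'/2\}.$$
*In particular, $\Omega$ is diffeomorphic to a closed ball.*

**Corollary C.** *Let $X^n$ be a closed manifold not diffeomorphic to $S^n$, and let $q\in X$.*

1. *Every metric on $X\setminus\{q\}$ that is AE in the inversion of a chart at $q$ develops a finite-time singularity.*
2. *Fix such a metric that is Euclidean on $\{|x|\ge1\}$, and let $Y^n$ be a closed Riemannian manifold containing a Euclidean unit ball. Replace the concentric ball of radius $\rho$ by the $\rho$-scaled copy of $\{r\le 1\}\subset X\setminus\{q\}$. For small $\rho$, the resulting flow on $X\#Y$ becomes singular by time $C\rho^2$, with $C$ independent of $\rho$.*

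*Proof.* Otherwise Theorem A or B gives a diffeomorphism $X\setminus\{q\}\to\mathbb R^n$ equal to $x$ near infinity. In the second case we use that $\Lambda$ is scale invariant. This diffeomorphism extends to a diffeomorphism $X\to S^n$. ∎

The corollary includes exotic spheres. It also includes tori, for which no AE metric with $R\geq0$ exists. Theorem A fails for $n=2$ [IMS], and the Eguchi–Hanson metric shows that it fails for ends modelled on $\mathbb R^n/\Gamma$.

### Method

Li's proof rests on the limit $\mu(g_0,\tau)\to0$ as $\tau\to\infty$ for Perelman's entropy. This is unavailable here: if $-4\Delta+R$ has a negative eigenvalue, then $\mu(g_0,\tau)\to-\infty$.

Instead, we use the dissipation of $\int R_-^{n/2}$ to select a time at which $R_-$ is almost constant (§3). At that time we consider a conjugate heat kernel that has bounded entropy and puts half of its mass on the collar. We show that it has almost zero entropy and puts almost all of its mass there (§4). By connectedness, this property spreads from the collar to all of $\Omega$.

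## 2. Tools

Through §5, $C$ and $c$ denote positive constants depending only on $n$, unless stated otherwise.

**Lemma 1.** *There are $\eta_0,c_0>0$ with the following property. Consider a Ricci flow with an $\eta$-collar, where $\eta\le\eta_0$. At points and times of the flow with $2\rho\le r\le\rho'/2$ and $t\le c_0r^2$,*
$$|\mathrm{Rm}|\le Cr^{-2},\qquad |g(t)-\delta|+r|\partial g(t)|\le C\big(\eta+\sqrt t/r\big)\le\tfrac1{10}.$$

*Proof.* We use Perelman's pseudolocality theorem [P, 10.3] in the form of [Lu]. If initially $|\mathrm{Rm}|\le r_0^{-2}$ on $B(p,r_0)$ and $\operatorname{Vol}B(p,r_0)\ge v r_0^n$, then $|\mathrm{Rm}|\le(\epsilon r_0)^{-2}$ on $B_{g(t)}(p,\epsilon r_0)$ at all times $t\le(\epsilon r_0)^2$ of existence. Here $\epsilon=\epsilon(n,v)$.

Taking $r_0=r/100$ gives the curvature bound on a slightly larger annulus. Shi's local estimate then gives $|\nabla\mathrm{Rm}|\le Cr^{-2}t^{-1/2}$. Integrate the evolution equations of $g$ and of its Christoffel symbols, and decrease $\eta_0,c_0$ if necessary. ∎

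Next consider a Ricci flow on $[0,1]$. The maximum principle gives $R\ge-\frac n{2t}$. For $p\in M$, let $K_p(\cdot,t)$ be the conjugate heat kernel based at $(p,1)$. Define the probability measure $d\nu_{p,t}=K_p(\cdot,t)\,dV_{g(t)}$ and the pointed Nash entropy
$$\mathcal N_p(\tau)=-\int_M K_p\log K_p\,dV\Big|_{t=1-\tau}-\frac n2\log(4\pi e\tau).$$
We use the following results of Hein–Naber and Bamler. They hold for complete flows with bounded curvature; see [B2, Appendix A] and the references there.

- **(H1)** $\mathcal N_p(\tau)$ is nonincreasing in $\tau$ and continuous in $p$ [B1, Proposition 5.2, Corollary 5.11].
- **(H2)** At time $t$, $\int(4|\nabla\sqrt{K_p}|^2+RK_p)\,dV\le\frac n{2(1-t)}$ [B1, Proposition 5.13].
- **(H3)** For bounded Lipschitz $f$, $\operatorname{Var}_{\nu_{p,t}}(f)\le2(1-t)\int|\nabla f|^2d\nu_{p,t}$ [HN], [B1, Theorem 11.1].
- **(H4)** $K_p(\cdot,\frac12)\le Ce^{-\mathcal N_p(1/2)}$ and $\operatorname{Vol}_{g(1)}B_{g(1)}(p,1)\le Ce^{\mathcal N_p(1/2)}$ [B1, Theorems 7.1 and 8.1]. The constants are dimensional because $R\ge-n$ for $t\ge\frac12$.
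- **(H5)** For each $\varepsilon>0$ there is $\theta(n,\varepsilon)>0$ such that $\mathcal N_p(\frac12)\ge-\theta$ implies $|\mathrm{Rm}|(p,1)\le\varepsilon$ [B1, Theorem 10.3].

Using (H5) to prove pseudolocality statements is an idea of Chan–Ma–Zhang [CMZ].

We also need two Euclidean inequalities for compactly supported Lipschitz functions. The first is Gross's logarithmic Sobolev inequality [G]. With $z=\int u^2dx$, it reads
$$\int u^2\log u^2\,dx\le4\int|\partial u|^2dx+z\log z-z\Big(n+\frac n2\log4\pi\Big). \tag{3}$$
The second is Hardy's inequality on an exterior domain, with no condition on the inner boundary:
$$\int_{|x|\ge a}\frac{f^2}{|x|^2}\,dx\le\frac4{(n-2)^2}\int_{|x|\ge a}|\partial f|^2dx. \tag{4}$$
To prove (4), integrate $f^2\operatorname{div}(x/|x|^2)=(n-2)f^2/|x|^2$ by parts, discard the nonpositive boundary term, and apply Cauchy–Schwarz.

## 3. Dissipation of negative scalar curvature

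Define
$$\mathcal D=R_-^{\frac n2-2}|\nabla R|^2\ \text{ on }\{R<0\},\qquad \mathcal D=0\ \text{ elsewhere}.$$
The next lemma localizes the monotonicity of $\int R_-^{n/2}$ and keeps its dissipation term. For closed manifolds with $R\le0$, compare [Le].

**Lemma 2.** *Let a Ricci flow exist on $[0,T]$. Suppose $\Omega$ satisfies (2) and has an $\eta$-collar, with $\eta\le\eta_0$. If $2\rho\le b\le\rho'/4$ and $T\le c_0b^2$, then*
$$\int_0^T\!\!\int_{\Omega_b}\mathcal D\,dV\,dt\le C\Big(1+\Lambda+\eta^{n/2}\log\frac{2b}\rho\Big).$$

*Proof.* Put $\alpha=n/2>1$ and $v=-R$. Then $\square v\le-v^2/\alpha$ and $\partial_t\,dV=v\,dV$.

Let $\omega$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\kappa>0$ define $f=f_\kappa$ by
$$f=0\text{ on }(-\infty,0],\qquad f''(v)=\alpha(\alpha-1)v^{\alpha-2}\omega(v/\kappa)\quad(v>0).$$
Since $\omega$ is nondecreasing, $(\alpha-1)f'\le vf''$. Integration gives $\alpha f\le vf'$. Since $f'\le\alpha v_+^{\alpha-1}$, we also have $(f')^2\le Cv_+^\alpha f''$.

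For a time-independent Lipschitz function $\xi\geq0$ with compact support, it follows that
$$\begin{aligned}
\frac d{dt}\int\xi^2f(v)\,dV&\le\int\Big(-\xi^2f''|\nabla v|^2+2\xi|\nabla\xi|f'|\nabla v|+\xi^2\big(vf-\tfrac1\alpha v^2f'\big)\Big)dV\\
&\le-\frac12\int\xi^2f''|\nabla v|^2dV+C\int|\nabla\xi|^2v_+^\alpha\,dV .
\end{aligned}$$
Integrate in time and let $\kappa\downarrow0$. By monotone convergence,
$$\int\xi^2R_-^\alpha\,dV\Big|_t+c\int_0^t\!\!\int\xi^2\mathcal D\le\int\xi^2R_-^\alpha\,dV\Big|_0+C\int_0^t\!\!\int|\nabla\xi|^2R_-^\alpha . \tag{5}$$

Let $\psi$ be a cutoff equal to $1$ on $\Omega_b$ and to $0$ outside $\Omega_{2b}$, with $|\nabla\psi|\le C/b$. We claim that (5) holds for $\xi=\psi$, even if $\Omega$ is noncompact.

Let $d$ be the $g(0)$-distance from a point, and put $\xi_j=e^{-N(d-j)_+}$. The curvature is bounded, so volumes grow at most exponentially. For a fixed large $N$, approximation therefore gives (5) for $\xi=\psi\xi_j$. We have $|\nabla\xi_j|\le C'\xi_j\mathbf 1_{\{d\ge j\}}$, where $C'$ depends on the flow but not on $j$. Gronwall's inequality bounds $\sup_{t\le T}\int\psi^2\xi_j^2R_-^\alpha$ independently of $j$. Hence $\sup_{t\le T}\int\psi^2R_-^\alpha<\infty$, and so $\iint\psi^2|\nabla\xi_j|^2R_-^\alpha\to0$. Letting $j\to\infty$ proves the claim.

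For $\xi=\psi$, the first term on the right of (5) is at most $\Lambda+C\eta^{\alpha}\log(2b/\rho)$, by (1). The second is at most $CTb^{-2}\le C$, by Lemma 1. ∎

## 4. The entropy estimate

In this section $s>0$ is small, and $o(1)$ denotes a quantity bounded by a function of $(n,s)$ that tends to $0$ as $s\to0$.

**Proposition 3.** *Let a Ricci flow exist on $[0,1]$. Suppose $\Omega$ has an $s$-collar with $\rho\le\sqrt s$ and $\rho'\ge4/s$, and that*
$$\int_{\Omega_{1/s}}\mathcal D\,dV\le s^{n+1}\qquad\text{at time }t=s. \tag{6}$$
*Then $|\mathrm{Rm}|(\cdot,1)=o(1)$ on $\Omega_{1/\sqrt s}$.*

*Proof.* Put
$$a=s^{1/4},\qquad B=s^{-1/2},\qquad b=s^{-1},\qquad \ell=\log(1/s),\qquad\nu_p=\nu_{p,s}.$$
Unless indicated otherwise, quantities are evaluated at time $s$. By Lemma 1,
$$|g(s)-\delta|\le Cs^{1/4}\qquad\text{on }\mathcal A=\{a\le r\le2b\}. \tag{7}$$
So (4) gives
$$\int_{\mathcal A}r^{-2}f^2\,dV\le C\int_{\mathcal A}|\nabla f|^2dV\qquad\text{whenever }f=0\text{ on }\{r=2b\}. \tag{8}$$

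For $\lambda\in\{B,b\}$, take a cutoff $\zeta$, a fixed function of $r/\lambda$, equal to $0$ for $r\le\lambda/2$ and to $1$ for $r\ge\lambda$. Lemma 1 gives $|\Delta_{g(t)}\zeta|\le C\lambda^{-2}$ for $t\le1$. Since $\frac d{dt}\int\zeta\,d\nu_{p,t}=-\int\Delta\zeta\,d\nu_{p,t}$, we obtain
$$\nu_p(r\ge B/2)\ge1-Cs\qquad\text{if }r(p)=B, \tag{9}$$
$$\nu_p(r\ge b)\le Cs^2\qquad\text{if }p\in\Omega_B. \tag{10}$$

If $r(p)=B$, then Lemma 1 and the volume bound in (H4) give $\mathcal N_p(\frac12)\ge-Y$ for some $Y=Y(n)\ge1$. Consider
$$\mathcal G=\big\{p\in\Omega_B:\ \mathcal N_p(\tfrac12)\ge-Y,\ \ \nu_p(r\ge a)\ge\tfrac12\big\}.$$
Both defining quantities are continuous in $p$, so $\mathcal G$ is closed. It is nonempty by (9).

**Claim.** *If $p\in\mathcal G$, then $\mathcal N_p(\frac12)\ge-o(1)$ and $\nu_p(r\ge a)\ge1-o(1)$.*

For small $s$, the claim shows that $\mathcal G$ is open in $\Omega_B$. Since $\Omega_B$ is connected, $\mathcal G=\Omega_B$. The claim and (H5) then prove the proposition.

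To prove the claim, fix $p\in\mathcal G$, and write $K=K_p(\cdot,s)$ and $\nu=\nu_p$. We have $-\partial_tK_p\le\Delta K_p+\frac n{2t}K_p$. Hence (H4) and the maximum principle give
$$K\le Cs^{-n/2}. \tag{11}$$

*Step 1: $\int R_-\,d\nu=o(1)$.* On $\Omega_{2b}$ let
$$w=\big(R_-^{n/4}-s^{n/4}\big)_+ .$$
On $\{b\le r\le2b\}$ we have $R_-\le Cs^2\le s$, so $w=0$ there. Extend $w$ by zero to a bounded Lipschitz function on $M$. By (6), $\int|\nabla w|^2dV\le Cs^{n+1}$. Now (H3), (8) and (11) give
$$\operatorname{Var}_\nu(w)\le Cs^{n/2+1},\qquad\int_{r\ge a}w^2d\nu\le Cs^{-n/2}\,b^2\,s^{n+1}=Cs^{n/2-1}.$$
Since $\nu(r\ge a)\ge\frac12$, the mean $\bar w=\int w\,d\nu$ satisfies
$$\tfrac12\bar w^2\le2\int_{r\ge a}w^2d\nu+2\operatorname{Var}_\nu(w)=o(1).$$
Thus $\int w^2d\nu=o(1)$. On $\Omega_b$ we have $R_-^{n/2}\le2w^2+2s^{n/2}$, so Hölder's inequality gives $\int_{\Omega_b}R_-\,d\nu=o(1)$. By (10), the rest of $M$ contributes at most $\frac n{2s}\cdot Cs^2=o(1)$.

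*Step 2: the inner region has mass $O(\ell^{-2})$.* By Step 1 and (H2),
$$4\int|\nabla\sqrt K|^2dV\le\frac n2+o(1). \tag{12}$$
Let $0\le\psi\le1$ equal $1$ on $\Omega_b$ and $0$ outside $\Omega_{2b}$, with $|\nabla\psi|\le C/b$. Applying (8) to $\psi\sqrt K$ gives
$$\int_{a\le r\le b}r^{-2}\,d\nu\le C. \tag{13}$$
In particular, $\nu(a\le r\le\sqrt a)\le Ca$. Define
$$\chi=0\ \text{ on }\Omega_a,\qquad\chi=\frac8\ell\log\frac ra\ \text{ on }\{a\le r\le\sqrt a\},\qquad\chi=1\ \text{ on }\{r\ge\sqrt a\}.$$
By (13), $\int|\nabla\chi|^2d\nu\le C\ell^{-2}$. Also $\nu(\chi=1)\ge\frac12-Ca\ge\frac13$. Since $\operatorname{Var}_\nu(\chi)\ge\nu(\chi=0)\,\nu(\chi=1)$, (H3) yields
$$\nu(\Omega_a)\le C\ell^{-2}.$$
This proves the second assertion of the claim. Using (10), the function $\varphi=\chi\psi$ satisfies
$$q:=\int(1-\varphi^2)\,d\nu\le C\ell^{-2},\qquad\int|\nabla\varphi|^2d\nu=o(1). \tag{14}$$

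*Step 3: the entropy is almost zero.* The function $u=\varphi\sqrt K$ is supported in $\mathcal A$. By (12) and (14),
$$\int u^2dV=1-q,\qquad4\int|\nabla u|^2dV\le\frac n2+o(1).$$

We also have $\int u^2|\log u^2|\,dV\le C\ell$. Indeed, where $u^2\ge s^{2n}$, (11) gives $|\log u^2|\le C\ell$. Elsewhere $u^2|\log u^2|\le s^n$, and $\operatorname{Vol}\mathcal A\le Cs^{-n}$.

By (7), replacing $g(s)$ by $\delta$ therefore changes the integrals of $u^2$, $|\nabla u|^2$ and $u^2\log u^2$ by $O(s^{1/4}\ell)=o(1)$. So (3) gives
$$\int u^2\log u^2\,dV\le-\frac n2\log(4\pi e)+o(1).$$
Finally,
$$K\log K=u^2\log u^2-K\varphi^2\log\varphi^2+(1-\varphi^2)K\log K,$$
and $-\varphi^2\log\varphi^2\le1-\varphi^2$. Using (11), we get
$$\int K\log K\,dV\le-\frac n2\log(4\pi e)+o(1)+C\ell q .$$
By (14), $\ell q\le C/\ell=o(1)$. Hence $\mathcal N_p(1-s)\ge-o(1)$, and (H1) gives $\mathcal N_p(\frac12)\ge-o(1)$. This proves the claim. ∎

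## 5. Proof of Theorem B

**Lemma 4.** *For every $\varepsilon>0$ there is $\gamma\in(0,\min(\varepsilon,\frac1{10}))$ with the following property. Let $(M,g)$ be complete, and let $\Omega$ be a domain with a collar of radii $\gamma$ and $\rho'>1/\gamma$. Suppose that*
$$|g-\delta|+r|\partial g|\le\gamma\ \text{ where }\gamma\le|x|\le1/\gamma,\qquad|\mathrm{Rm}|\le\gamma\ \text{ on }\Omega_{1/\gamma}.$$
*Then there is a diffeomorphism $F:\Omega_3\to\{|y|\le3\}$, equal to $x$ for $r\ge2$, with $|F_*g-\delta|\le\varepsilon$.*

*Proof.* Take any sequence of such manifolds with $\gamma_i\to0$. It suffices to find $F$ along a subsequence.

Choose base points $p_i$ with $r(p_i)=1$. The curvature and volume bounds give a lower bound for the injectivity radius at $p_i$. By Cheeger–Gromov compactness, a subsequence converges in the pointed $C^{1,\alpha}$ sense to a complete flat manifold. The collars force this limit to have Euclidean volume growth, so it is $\mathbb R^n$. Thus there are smooth embeddings $\Psi_i:B(p_i,100)\to\mathbb R^n$, whose images contain $B(\Psi_i(p_i),50)$, with $(\Psi_i)_*g_i\to\delta$ in $C^1$.

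Consider $\Psi_i\circ x^{-1}$ on $\{\frac12\le|x|\le4\}$. Its differential is asymptotically orthogonal. Its second derivatives tend to zero, because the Christoffel symbols tend to zero in both charts. After composing $\Psi_i$ with rigid motions, these maps converge to the identity in $C^1$.

Hence $\Psi_i(\{r=1\})$ bounds a compact domain $D_i\subset B(0,2)$. The domain $\Psi_i^{-1}(D_i)$ has boundary $\{r=1\}$ and lies on its inner side. Since $\Omega_1$ is connected, $\Psi_i^{-1}(D_i)=\Omega_1$.

Put $F_i=(1-\zeta)\Psi_i+\zeta x$ on $\Omega_3$, where $\zeta(r)$ is a fixed cutoff equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then $F_i^*\delta-g_i\to0$ uniformly, so $F_i$ is a local diffeomorphism for large $i$. Attach $\{|x|\ge3\}\subset\mathbb R^n$ to $\Omega_3$, and extend $F_i$ by the identity. The result is a proper local diffeomorphism from a connected manifold to $\mathbb R^n$, hence a diffeomorphism. ∎

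*Proof of Theorem B.* Scale so that $\rho=1$. Let $s=s(n,\varepsilon)$ be small, as specified below. Choose $\eta\le\min(s,\eta_0)$ with $C\eta^{n/2}\le s^{n+2}$, where $C$ is the constant of Lemma 2. Put
$$T=e^{C'(1+\Lambda)},\qquad b=\sqrt T\,s^{-3/2},$$
with $C'=C'(n,s)$ to be chosen. Take the constant in the theorem so large that $L\ge4Ts^{-3/2}$.

Lemma 2 applies. For $C'$ sufficiently large, it gives
$$\int_1^T\!\!\int_{\Omega_b}\mathcal D\,dV\,dt\le C(1+\Lambda)+s^{n+2}\Big(\tfrac12\log T+\log(2s^{-3/2})\Big)<s^{n+2}\log T .$$
So at some time $t_0\in[1,T]$,
$$t_0\int_{\Omega_b}\mathcal D\,dV\le s^{n+2}.$$

Put $t_1=t_0/s\le L$. Rescale the flow parabolically so that $t_1$ becomes $1$, and divide the chart $x$ by $\sqrt{t_1}$. Then $t_0$ becomes $s$, and $\int\mathcal D\,dV$ is multiplied by $t_1$. The inner radius becomes at most $\sqrt s$, the radius $b$ at least $1/s$, and the outer radius at least $4/s$.

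Thus Proposition 3 applies. Together with Lemma 1, it shows that in the rescaled flow
$$|\mathrm{Rm}|(\cdot,1)=o(1)\qquad\text{on }\{r\le\rho'/2\}.$$

Take $\gamma$ from Lemma 4, and let $\lambda$ be a large dimensional multiple of $\gamma^{-2}$. By Lemma 1, for small $s$,
$$|g(1)-\delta|+r|\partial g(1)|\le\gamma\qquad\text{on }\{\gamma\lambda\le r\le\rho'/2\}.$$
Now fix $s$ so small that also $\lambda/\gamma\le s^{-1/2}$ and $\lambda^2|\mathrm{Rm}|(\cdot,1)\le\gamma$ on $\{r\le\rho'/2\}$.

Apply Lemma 4 to the metric $\lambda^{-2}g(1)$, the domain $\Omega_{\gamma\lambda}$ and the chart $x/\lambda$. Extend the resulting map by the chart and scale back. This gives $F$ with the stated bounds. It equals $x$ for $r\ge2\lambda\sqrt{t_1}$, and $2\lambda\sqrt{t_1}\le L/4$.

Finally, $\Omega$ is diffeomorphic to $\Omega_{L/2}$, which $F$ maps onto a closed ball. ∎

## 6. Proof of Theorem A

Apply Theorem B with $\rho'=\infty$ and a small $\varepsilon=\varepsilon(n)$, specified below. This determines $\eta_n$ and $C_n$. Suppose $T_{\max}>e^{C_n(1+\Lambda)}\rho^2$. We obtain $t_1\in(0,T_{\max})$ and a diffeomorphism $F:M\to\mathbb R^n$, equal to $x$ outside a compact set, with $|F_*g(t_1)-\delta|\le\varepsilon$. This proves (a).

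### Long-time existence

We follow the approach to Euclidean stability in [SSS]. Solve
$$\square U=0,\qquad U(\cdot,t_1)=F,$$
with $U-F$ bounded on compact time intervals. On such intervals the flow has bounded geometry, and $\nabla F$ and $\nabla^2F$ are bounded. By linear theory $U$ exists, and $\nabla U$ is continuous in $t$, uniformly on $M$. Put
$$G^{ij}=\langle\nabla U^i,\nabla U^j\rangle,\qquad k=G-I .$$

While $|k|\le\frac12$, the map $U_t=U(\cdot,t)$ is a local diffeomorphism and $U_t^*\delta$ is complete. It is therefore a covering of $\mathbb R^n$, hence a diffeomorphism. In the coordinates $y=U_t$, the metric $h=(U_t)_*g(t)$ has inverse matrix $G$, and
$$\square=\partial_t-G^{ab}\partial_a\partial_b .$$

The Bochner formula gives $\square G^{ij}=-2\langle\nabla^2U^i,\nabla^2U^j\rangle$, and $\nabla^2_{ab}U^i=-\Gamma^i_{ab}(h)$. Thus
$$\square k=Q(k)(\partial k,\partial k), \tag{15}$$
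where $Q(k)$ is a quadratic form depending smoothly on $k$. Consequently there are dimensional constants $\varepsilon_1,C_1$ such that, while $|k|\le\varepsilon_1$,
$$\square|k|^2\le-|\partial k|^2,\qquad\square\big(\pm k^{ij}+C_1|k|^2\big)\le0. \tag{16}$$
Choose $\varepsilon$ so that $|k|\le\varepsilon_1/2$ at time $t_1$. By continuity and the maximum principle, this bound persists on $[t_1,T_{\max})$.

We use the standard local estimates for the Ricci–DeTurck system (15), decreasing $\varepsilon_1$ if necessary [Sh, SSS]. If $|k|\le\mu\le\varepsilon_1$ on $B_\lambda(y)\times[t-\lambda^2,t]$, then
$$|\partial^jk|(y,t)\le C_j\,\mu\lambda^{-j}. \tag{17}$$
The same holds for a cylinder truncated at time $t_1$ if $\lambda^i|\partial^ik(\cdot,t_1)|\le A_i\mu$ there for all $i$. In that case $C_j$ also depends on the $A_i$. For $j=1$, these estimates follow by Bernstein's method, since $Z=(C\mu^2+|k|^2)|\partial k|^2$ satisfies $\square Z\le-c\mu^{-4}Z^2$. Linear parabolic estimates then give the higher derivatives.

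In particular, $|\mathrm{Rm}|\le C/(t-t_1)$, so $T_{\max}=\infty$. From now on, constants may depend on $g_0$.

### Proof of (b)

Suppose $|k|\le\epsilon<1$ on a time interval. Put
$$\beta=\frac{n(1-\epsilon)}{2(1+\epsilon)},\qquad\Phi(y,t)=t^{-\beta}\exp\Big(-\frac{|y|^2}{4(1+\epsilon)t}\Big).$$
Since $G\le(1+\epsilon)I$ and $\operatorname{tr}G\ge n(1-\epsilon)$, direct computation gives
$$\square\,\Phi(y,t+z)\ge0\qquad\text{for every }z\ge0. \tag{18}$$

By Lemma 1, $g(t_1)-g_0=O(r^{-2})$, so $k(\cdot,t_1)\to0$ at infinity. Take $\epsilon=\varepsilon_1$. For each $\kappa>0$, there is $C_\kappa$ with $|k|^2\le\kappa+C_\kappa\Phi$ at time $t_1$. By (16) and (18), this persists for all later times. Therefore $\sup|k|\to0$, and (17) gives (b).

### Proof of (c)

By (a), $M$ is the union of its AE end and a compact set. On such a manifold, the flow preserves the order $\sigma$ in the chart $x$, uniformly on compact time intervals [DM], [Li, Theorem 2.2(i)]. That result uses no sign condition on $R$. It gives the curvature bounds in (c) for $t\le t_1$, and
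$$|\partial^jk(\cdot,t_1)|\le C_j(1+|y|)^{-\sigma-j}.$$

Since $\sigma<n$, we can choose $\epsilon$ with $\beta>\sigma/2$. By (b), there is $t_2\geq t_1$ such that $|k|\le\epsilon$ for $t\ge t_2$.

On $[t_1,t_2]$, compare the subsolutions $\pm k^{ij}+C_1|k|^2$ with a multiple of the supersolution $e^{Ct}(1+|y|^2)^{-\sigma/2}$. For $t\ge t_2$, compare them with a multiple of
$$\Xi(y,t)=\int_0^\infty\Phi(y,t+z)\,z^{\beta-\frac\sigma2-1}\,dz ,$$
which is a supersolution by (18). The function $\Xi$ is positive and continuous on $\{t\ge0\}\setminus\{(0,0)\}$, and $\Xi(\lambda y,\lambda^2t)=\lambda^{-\sigma}\Xi(y,t)$. So it is comparable to $(t+|y|^2)^{-\sigma/2}$.

These comparisons give $|k|\le C(t+|y|^2)^{-\sigma/2}$. Applying (17) with $\lambda^2=(t+|y|^2)/100$, we obtain
$$|\partial^jk|\le C_j(t+|y|^2)^{-\frac{\sigma+j}2}\qquad(t\ge t_1). \tag{19}$$

At fixed points of $M$ we have $|\partial_tU|=|\Delta U|\le C|\partial k|\le Ct^{-(1+\sigma)/2}$. Since $|F|-r$ is bounded,
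$$\sup_M\big||U_t|-r\big|=o(\sqrt t). \tag{20}$$
Thus $t+|y|^2$ and $1+t+r^2$ are comparable for $t\ge t_1$, and (19) gives the curvature estimates in (c).

These estimates are integrable in time. Hence $g(t)$ converges smoothly, at the stated rate, to a complete flat metric $g_\infty$. Since $M$ is simply connected, $g_\infty$ is Euclidean.

### Proof of (d)

We first check that the known conservation of mass [DM, OW, Li] needs no sign condition. On a compact time interval, $|\mathrm{Ric}|^2=O(r^{-2\sigma-4})$ is integrable. Duhamel's formula for $\square R=2|\mathrm{Ric}|^2$ then bounds $\|R\|_{L^1}$.

Let $\phi_\lambda=\phi(r/\lambda)$ be a cutoff equal to $1$ for $r\le\lambda$ and to $0$ for $r\ge2\lambda$. The mass of $g(t)$ is the limit as $\lambda\to\infty$ of
$$-\int(\partial_ig_{ij}-\partial_jg_{ii})\,\partial_j\phi_\lambda\,dx .$$
By the contracted Bianchi identity, the time derivative of this integral is
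$$\int R\,\Delta_\delta\phi_\lambda\,dx+O(\lambda^{n-4-2\sigma}).$$
This tends to zero uniformly on compact time intervals. So $m$ is constant.

Now work in the coordinates $y$, and put $S=\partial_a\partial_bh_{ab}-\partial_a\partial_ah_{bb}$. By (19), these are AE coordinates of order $\sigma$ at each time. The coordinate invariance of mass [Bar] and the divergence theorem give $m=\int_{\mathbb R^n}S\,dy$. Also by (19),
$$|R-S|+|R|\,\big|\sqrt{\det h}-1\big|\le C(t+|y|^2)^{-\sigma-1}. \tag{21}$$
The right side has integral $Ct^{-\vartheta}$, where $\vartheta=\sigma+1-\frac n2>0$. Hence $\int R\,dy\to m$.

Next,
$$(\partial_t-\Delta_\delta)R=P:=k^{ab}\partial_a\partial_bR+2|\mathrm{Ric}|^2,\qquad|P|\le C(t+|y|^2)^{-\sigma-2}.$$
In particular, $\|P(t)\|_{L^1}\le Ct^{-1-\vartheta}$. Write $\|f\|_t=\|f\|_{L^1}+t^{n/2}\|f\|_{L^\infty}$. For $t\ge2t'\geq 2t_1$, Duhamel's formula, with the time integral split at $t/2$, gives
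$$\big\|R(t)-e^{(t-t')\Delta_\delta}R(t')\big\|_t\le C(t')^{-\vartheta}.$$

Let $H_t=(4\pi t)^{-n/2}e^{-|y|^2/4t}$. For fixed $t'$ and $f\in L^1$, the Euclidean heat equation satisfies
$$\Big\|e^{(t-t')\Delta_\delta}f-\Big(\int f\,dy\Big)H_t\Big\|_t\to0\qquad\text{as }t\to\infty.$$
Take $f=R(t')$, let $t\to\infty$, and then let $t'\to\infty$. We conclude that
$$\|R(t)-mH_t\|_t\to0 .$$
The $L^\infty$ part, together with (20), gives the first limit in (d). The $L^1$ part, together with (21), gives the second.

Finally, suppose $R_{g_0}\ge0$. Then $R\ge0$ for all time, so $m=\lim\int R\,dV\ge0$. For rigidity we follow [Li]. Testing the equation for $R$ against $\phi_\lambda$, letting $\lambda\to\infty$, and using (c), we get
$$\frac d{dt}\int R\,dV=\int\big(2|\mathrm{Ric}|^2-R^2\big)dV\ge-C(1+t)^{-1-\sigma/2}\int R\,dV .$$
The coefficient is integrable in time, so $m=0$ forces $R\equiv0$ at all times. Then $\mathrm{Ric}\equiv0$, the flow is static, and $g_0=g_\infty$ is Euclidean. ∎

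**Remark.** These results concern smooth flows and say nothing about continuation past a singularity. I do not know whether the dependence on $\Lambda$ in Theorems A and B is necessary.
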